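\documentclass[a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath}
\def\BB{\mathcal{B}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\dvol}{\operatorname{dvol}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\begin{document}
\title[Growth of heat coefficients]{Growth of heat trace and heat content coefficients from two model computations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Van den Berg, Gilkey, and Kirsten proved that heat trace and heat content coefficients obey no growth bound for smooth data, although they do for real analytic data. We give a short proof which replaces the general leading term formulae by one computation on a torus and one on a cylinder.
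\\MSC 2020: 35K08, 58J35, 58J50
\end{abstract}
\maketitle

\section{Introduction}\label{sect-1}

\subsection{Heat trace asymptotics}
Throughout, $(M,g)$ is a compact $m$-dimensional Riemannian manifold and $\Delta_g\ge0$ is its scalar Laplacian. If there is a boundary, $r$ is the distance to it, and $\BB$ is either the Dirichlet operator $\BB^-\phi=\phi|_{\partial M}$ or the Neumann operator $\BB^+\phi=\partial_r\phi|_{\partial M}$. The heat trace coefficients are defined by
$$\Tr_{L^2}\{e^{-t\Delta_{g,\BB}}\}\sim(4\pi t)^{-m/2}\sum_{n=0}^\infty a_n(M,g,\BB)t^{n/2}\quad\text{as}\quad t\downarrow0\,.$$
On a closed manifold we drop $\BB$, and we write $a_n(x,D)$ for the corresponding coefficients on the diagonal of the heat kernel of an operator $D$ of Laplace type.

Berry and Howls \cite{BH94} conjectured that the $a_n$ of a planar domain grow factorially. The question was taken up for manifolds by van den Berg, Gilkey, and Kirsten \cite{BGK11}, and then for locally symmetric spaces by Gilkey and Miatello \cite{GM11}. Our purpose is to give a simpler proof of the growth theorems of \cite{BGK11}, which we cite by their numbers in the arXiv version.

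\subsection{The heat trace asymptotics in the smooth category}
Let $\|\cdot\|_k$ be the $C^k$ norm of a fixed reference metric and let $g_e$ be the Euclidean metric. The main result is \cite[Theorem 1.3]{BGK11}. Our argument also gives the sign of the coefficients, and it allows any codimension.

\begin{theorem}\label{thm-1.1}
Let $(M,g)$ be smooth and closed with $m\ge2$. Fix $k\ge3$, $\epsilon>0$, and positive numbers $C_n$ for $n\ge k$.
\begin{enumerate}
\item There is $f\in C^\infty(M)$ with $\|f\|_{k-1}<\epsilon$ and
$$(-1)^na_{2n}(M,e^{2f}g)\ge C_n\quad\text{for all}\quad n\ge k\,.$$
\item If $g=\Theta^*g_e$ for an immersion $\Theta$ of $M$ into a Euclidean space, then there is a smooth immersion $\tilde\Theta$ into the same space with $\|\Theta-\tilde\Theta\|_{k-1}<\epsilon$ and
$$(-1)^na_{2n}(M,\tilde\Theta^*g_e)\ge C_n\quad\text{for all}\quad n\ge k\,.$$
\end{enumerate}
\end{theorem}

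\subsection{The heat content asymptotics in the smooth category}
For smooth functions $\phi_1$ and $\phi_2$, the heat content $\beta(t):=\int_M(e^{-t\Delta_{g,\BB}}\phi_1)\phi_2\dvol_m$ has the expansion
$$\beta(t)\sim\sum_{n=0}^\infty\frac{(-t)^n}{n!}\int_M\Delta_g^n\phi_1\cdot\phi_2\dvol_m
+\sum_{j=0}^\infty t^{(j+1)/2}\beta_j(\phi_1,\phi_2,g,\BB)\,.$$
The counterpart of Theorem~\ref{thm-1.1} is \cite[Theorems 1.6 and 1.7]{BGK11}:

\begin{theorem}\label{thm-1.2}
Let $(M,g)$ be smooth with $\partial M\ne\emptyset$. Fix $k\ge1$, $\epsilon>0$, and real numbers $C_\ell$ for $\ell\ge k$.
\begin{enumerate}
\item Let $d=0$ if $\BB=\BB^-$ and $d=1$ if $\BB=\BB^+$. Given smooth $\phi_1,\phi_2$ with $\BB\phi_2\not\equiv0$, there is a smooth $\Phi_1$ with $\|\phi_1-\Phi_1\|_{2k-1-d}<\epsilon$ and
$$\beta_{2\ell}(\Phi_1,\phi_2,g,\BB)=C_\ell\quad\text{for all}\quad\ell\ge k\,.$$
\item If $m\ge2$, there is a smooth metric $g_1=e^{2f}g$ with $\|g-g_1\|_{2k-1}<\epsilon$ and
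$$\beta_{2\ell}(1,1,g_1,\BB^-)=C_\ell\quad\text{for all}\quad\ell\ge k\,.$$
\end{enumerate}
\end{theorem}

In \cite{BGK11}, Assertion (1) is stated with the $C^{2k-1}$ norm for both boundary conditions. For Neumann conditions that version is false (see Remark~\ref{rem-3.1}), so the norm above is the best possible.

\subsection{The real analytic category}
To cover both halves of the dichotomy, we include the upper bounds of \cite[Theorems 1.1, 1.2 (1), and 1.5]{BGK11} and the lower bounds of \cite[Theorems 1.2 (2) and 1.4]{BGK11}.

\begin{theorem}\label{thm-1.3}
Let $(M,g)$ be real analytic.
\begin{enumerate}
\item Let $\phi_1,\phi_2$ be real analytic. There are universal constants $\kappa_{n,m}$ and constants $C=C(M,g)$ and $\tilde C=\tilde C(M,g,\phi_1,\phi_2)$ such that, for $n\ge1$,
\begin{align*}
|a_n(M,g,\BB)|&\le\kappa_{n,m}C^n\vol_m(M),\\
\textstyle\left|\int_M\phi_1\Delta_g^n\phi_2\dvol_m\right|&\le\kappa_{n,m}\tilde C^n\vol_m(M),\\
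|\beta_n(\phi_1,\phi_2,g,\BB)|&\le\kappa_{n,m}\tilde C^n\vol_{m-1}(\partial M)\,.
\end{align*}
\item If $M$ is closed and $D$ is a scalar real analytic operator of Laplace type, there is $C$ such that $|a_{2n}(x,D)|\le C^nn!$ for all $x\in M$ and $n\ge1$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm-1.4}
Let $m\ge2$.
\begin{enumerate}
\item Let $(M,g)$ be closed and real analytic, and suppose that $dF(P)\ne0$ for some real analytic function $F$ on $M$. There are $C>0$ and a real analytic $f$ such that $|a_{2n}(P,\Delta_{e^{2f}g})|\ge C^nn!$ for $n\ge3$.
\item Let $(M,g)$ be either a product $[0,2\pi]\times N$ with $N$ closed, or the Euclidean unit ball. There is a real analytic $f$, which depends only on the first factor or is radial, respectively, such that
$$|\beta_{2\ell}(1,1,e^{2f}g,\BB^-)|\ge\ell!\cdot\vol_{m-1}(\partial M,g)\quad\text{for}\quad\ell\ge3\,.$$
\end{enumerate}
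\end{theorem}

\subsection{Local formulae}
An expression has {\it weight} $n$ if it is a universal polynomial in the derivatives of the $g_{ij}$ (and possibly bilinear in the jets of $\phi_1,\phi_2$), with coefficients smooth in the matrix $(g_{ij})$, and each monomial contains $n$ differentiations in all. Theorems~\ref{thm-1.1} and \ref{thm-1.2} need only the following standard facts.

\begin{enumerate}
\item[(F1)] In any chart, $a_n(x,\Delta_g)$ has weight $n$. The coefficient $a_n(M,g,\BB)$ is its integral, plus the integral over $\partial M$ of an invariant of weight $n-1$. The coefficient $\beta_n$ is the integral over $\partial M$ of an invariant of weight $n$. At the boundary one uses charts which flatten $\partial M$. See \cite{G95,G04}.
\item[(F2)] For a smooth family of metrics on a closed manifold, the parameter derivatives of the heat kernel are given by Duhamel's formula, and the expansion on the diagonal may be differentiated term by term. See \cite[\S2.7]{BGV92} and \cite[\S1.9]{G95}.
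\item[(F3)] With $d$ as in Theorem~\ref{thm-1.2}, $\beta_{2d}=c_d\int_{\partial M}\BB\phi_1\cdot\BB\phi_2\dvol_{m-1}$, where $c_0=-2/\sqrt\pi$ and $c_1=4/(3\sqrt\pi)$. See \cite{BDG93,BG94}.
\end{enumerate}

\subsection{Leading term analysis}
The proof of Theorem~\ref{thm-1.1} in \cite{BGK11} starts from the formula of Gilkey \cite{G88} and of Branson, Gilkey, and {\O}rsted \cite{BGO90} for the terms of $a_{2n}$ which are quadratic in the curvature. It then imposes four systems of smallness constraints, and it treats hypersurfaces by a separate curvature calculation. The proof of Theorem~\ref{thm-1.2} there rests on a table of leading coefficients, obtained by functorial methods for general operators of Laplace type with Dirichlet and Robin conditions.

We keep the plan of \cite{BGK11}, which is to deal with one coefficient at a time, but we use neither leading term formula and we compute no curvature. A wave of frequency $\lambda$ and amplitude $\lambda^{-n}$ shifts $a_{2n}$ by a definite amount as $\lambda\to\infty$, and has no effect in the limit on the earlier coefficients. The shift is read off from a flat torus, and the same lemma serves for conformal factors and for immersions. For the heat content only one new constant is needed, and it comes from an ordinary differential equation.

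The tools have a history. Our torus computation is a one-frequency case of the perturbation theory of Barvinsky and Vilkovisky \cite{BV90}; see also \cite{Av91,CZ13}. Its result agrees with \cite{BGO90}. Successive rapid oscillations of an immersion go back to Nash \cite{N54}. Trav\v{e}nec and \v{S}amaj \cite{TS11} studied high order heat content coefficients by the Laplace transform, and Savo \cite{S98} gave a recursion for all these coefficients.

\subsection{Outline of the paper}
Theorem~\ref{thm-1.1} is proved in Section~\ref{sect-2} and Theorem~\ref{thm-1.2} in Section~\ref{sect-3}. These two sections are independent. Section~\ref{sect-4} treats the real analytic category.

\section{Leading terms in the heat trace asymptotics}\label{sect-2}

In a chart, set $\mathcal{A}_n(g):=a_{2n}(x,\Delta_g)\sqrt{\det(g_{ij})}$. This has weight $2n$. Define
\begin{equation}\label{eqn-2.a}
p(t):=\int_0^1e^{-ts(1-s)}ds=\sum_{n=0}^\infty p_nt^n,\qquad p_n=\frac{(-1)^nn!}{(2n+1)!}\,.
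\end{equation}
Thus $p_{n-1}=-2(2n+1)p_n$ and $p_{n-2}=4(4n^2-1)p_n$.

\subsection{The torus}
Let $\TT^m:=(\R/2\pi\mathbb{Z})^m$, and let the index $a$ run from $2$ to $m$.

\begin{lemma}\label{lem-2.1}
Let $H=\operatorname{diag}(h_1,\dots,h_m)$ be constant, and put $T:=\sum_ah_a$ and $S:=\sum_ah_a^2$. For $n\ge2$, the coefficient of $\sigma^2$ in $a_{2n}(\TT^m,g_e+\sigma H\cos x_1)$ is
$$\textstyle\frac18(2\pi)^mp_n\{S+(2n^2-2n-1)T^2\}\,.$$
In particular it has the sign $(-1)^n$ if $h_2\ne0$.
\end{lemma}

\begin{proof}
The linearization of $\mathcal{A}_n$ at $g_e$ is a sum of derivatives of order $2n$ with constant coefficients, so it integrates to zero. We are therefore free to alter the metric by $O(\sigma^2)$. Taking $x_1+\frac12\sigma h_1\sin x_1$ as a new first coordinate, we may thus assume that $h_1=0$.

Let $J:=\prod_a(1+\sigma h_a\cos x_1)^{1/4}$. We use the Fourier basis $e^{ijx_1+i\sum_a\eta_ax_a}$, where $(j,\eta)\in\mathbb{Z}\times\mathbb{Z}^{m-1}$. For each fixed $\eta$, the operator $J\Delta J^{-1}$ acts as
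$$-\partial_{x_1}^2+\sum_a\frac{\eta_a^2}{1+\sigma h_a\cos x_1}+\frac{J''}{J}
=A+\sigma V_1+\sigma^2V_2+O(\sigma^3)\,,$$
where $A$ is the flat Laplacian and
$$\textstyle V_1=-b(\eta)\cos x_1,\qquad b(\eta):=\sum_ah_a\eta_a^2+\frac14T\,.$$
By Duhamel's formula, the coefficient of $\sigma^2$ in the heat trace is
\begin{equation}\label{eqn-2.b}
-t\Tr\{V_2e^{-tA}\}+\frac{t^2}2\int_0^1\Tr\{V_1e^{-stA}V_1e^{-(1-s)tA}\}ds\,.
\end{equation}
Let $\langle\cdot\rangle$ be the expectation for independent centered Gaussians $\eta_a$ of variance $1/(2t)$. For any polynomial $Y$, Poisson summation gives, uniformly in $s$,
\begin{equation}\label{eqn-2.c}
\sum_{j,\eta}Y(\eta)e^{-t\{(j\pm s)^2+|\eta|^2\}}=(\pi/t)^{m/2}\langle Y\rangle+O(t^\infty)\,.
\end{equation}
The diagonal entries of $V_2$ are affine functions of the $\eta_a^2$ and do not depend on $j$. Modulo $O(t^\infty)$, the first term of (\ref{eqn-2.b}) is therefore $(\pi/t)^{m/2}$ times an affine function of $t$. It does not contribute when $n\ge2$.

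Since $\cos x_1$ shifts $j$ by $\pm1$, and $s(j\pm1)^2+(1-s)j^2=(j\pm s)^2+s(1-s)$, the trace in the second term is
$$\frac14e^{-ts(1-s)}\sum_\pm\sum_{j,\eta}b(\eta)^2e^{-t\{(j\pm s)^2+|\eta|^2\}}\,.$$
The mean of $b$ is $T/(2t)+T/4$ and its variance is $S/(2t^2)$. Modulo $O(t^\infty)$, the second term of (\ref{eqn-2.b}) is thus
$$(\pi/t)^{m/2}\,\frac{t^2}4\langle b^2\rangle p(t)
=(4\pi t)^{-m/2}\,\frac{(2\pi)^m}{16}\left\{2S+T^2\left(1+\tfrac t2\right)^2\right\}p(t)\,.$$
The Lemma follows from (F2), as $p_n+p_{n-1}+\frac14p_{n-2}=(4n^2-4n-2)p_n$.
\end{proof}

\subsection{Rapid oscillations}

\begin{lemma}\label{lem-2.2}
Let $(M,g)$ be closed with $m\ge2$, let $n\ge2$, and let $C\in\R$. Let $H$ be a smooth symmetric $2$-tensor near $P\in M$ with $H(P)\ne0$. There are coordinates $x$ near $P$ and a smooth function $\chi$, compactly supported in this chart, with the following property. Suppose that
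\begin{equation}\label{eqn-2.d}
u_\lambda:=\lambda^{-n}\chi\cos(\lambda x_1),\qquad g_\lambda=g+u_\lambda H+R_\lambda\,,
\end{equation}
where $\operatorname{supp}R_\lambda\subset\operatorname{supp}\chi$ and $\|R_\lambda\|_i=O(\lambda^{i-n-1})$ for every $i$. Then
$$\lim_{\lambda\to\infty}a_{2j}(M,g_\lambda)=a_{2j}(M,g)\ \text{ for }\ j<n,\qquad
\lim_{\lambda\to\infty}(-1)^na_{2n}(M,g_\lambda)>C\,.$$
\end{lemma}

\begin{proof}
Choose coordinates in which $g(P)=g_e$ and $H(P)$ is diagonal with $h_2\ne0$. For fixed $x$, consider the metric $g(x)+\sigma H(x)\cos z_1$ on the torus with coordinates $z$. Let $q(x,z_1)$ be the coefficient of $\sigma^2$ in its density $\mathcal{A}_n$. This is a trigonometric polynomial in $z_1$ with coefficients smooth in $x$; let $Q(x)$ be its mean. By Lemma~\ref{lem-2.1}, $(-1)^nQ>0$ at $P$, and hence on a neighborhood of $P$. Take $\chi\not\equiv0$ supported there.

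Put $\gamma:=g_\lambda-g$, so that $\partial^\alpha\gamma=O(\lambda^{|\alpha|-n})$, and let $j\le n$. Taylor's formula writes $\mathcal{A}_j(g+\gamma)-\mathcal{A}_j(g)$ as a finite sum of terms, each with $e\ge1$ factors $\partial^\alpha\gamma$ which carry at most $2j$ derivatives in all. The coefficients are smooth and independent of $\lambda$ if $e\le2$, and are bounded if $e\ge3$.

After integration by parts, the terms with $e=1$ have integral $O(\lambda^{-n})$. The others are $O(\lambda^{2j-en})$. A term can therefore survive in the limit only if $j=n$, $e=2$, and the two factors carry all $2n$ derivatives. In such a term we may replace $\partial^\alpha\gamma$ by $\lambda^{-n}\chi H\,\partial^\alpha\cos(\lambda x_1)$, at the cost of $O(\lambda^{-1})$. These terms then add up to $\chi^2q(x,\lambda x_1)$. By the Riemann--Lebesgue lemma,
$$\lim_{\lambda\to\infty}a_{2n}(M,g_\lambda)=a_{2n}(M,g)+\int\chi^2Q\,dx\,.$$
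It remains to multiply $\chi$ by a large constant.
\end{proof}

\subsection{Proof of Theorem~\ref{thm-1.1}}
Let $n\ge3$ and write $u=u_\lambda$. We first check that both kinds of deformation have the form (\ref{eqn-2.d}). For any metric $g$,
$$e^{2u}g=g+u\cdot2g+(e^{2u}-1-2u)g\,,$$
so we may take $H=2g$.

Given any immersion $\Theta$, let $g=\Theta^*g_e$ and let $P$ maximize $|\Theta|$. The vector $\Theta(P)/|\Theta(P)|$ is normal at $P$; extend it to a unit normal field $\nu$ near $P$. Put $H_{ij}:=-2\,\partial_i\partial_j\Theta\cdot\nu$. The Hessian of $\frac12|\Theta|^2$ at $P$ is $g-\frac12|\Theta|H\le0$, so $H(P)\ne0$. The metric induced by $\Theta+u\nu$ is
$$g_{ij}+uH_{ij}+\{\partial_iu\,\partial_ju+u^2\,\partial_i\nu\cdot\partial_j\nu\}\,.$$
In both cases $\|R_\lambda\|_i=O(\lambda^{i+2-2n})$, which suffices because $n\ge3$.

Let $F$ stand for the conformal exponent in Assertion (1) and for the immersion in Assertion (2), and let $g[F]$ be the associated metric. Start with $F_{k-1}=0$ or $F_{k-1}=\Theta$. In the second case, decrease $\epsilon$ so that every map within $\epsilon$ of $\Theta$ in $C^1$ is an immersion. For $n=k,k+1,\dots$, apply Lemma~\ref{lem-2.2} to $g[F_{n-1}]$ with $C=C_n$, and let $F_n$ be $F_{n-1}+u_\lambda$ or $F_{n-1}+u_\lambda\nu$. Since $\|u_\lambda\|_{n-1}=O(\lambda^{-1})$, taking $\lambda$ large gives, inductively,
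$$\|F_n-F_{n-1}\|_{n-1}<2^{-n}\epsilon\quad\text{and}\quad(-1)^ja_{2j}(M,g[F_n])>C_j\ \text{ for }\ k\le j\le n\,.$$
The $F_n$ converge in $C^\infty$ to some $F$ with $\|F-F_{k-1}\|_{k-1}<\epsilon$. By (F1), each $a_{2j}$ passes to the limit, so $(-1)^ja_{2j}(M,g[F])\ge C_j$ for all $j\ge k$.\hfill\qed

\section{Leading terms in the heat content asymptotics}\label{sect-3}

We use geodesic collar coordinates $(y,r)$ near $\partial M$. By Borel's lemma, any formal series $\sum_{j\ge i}\gamma_jr^j/j!$ with $i\ge1$ is the Taylor series of a smooth function of $r$. This function may be taken to be supported in the collar and arbitrarily small in $C^{i-1}$: after multiplication by a plateau function of $r/\delta$, its $C^{i-1}$ norm is $O(\delta)$. So it suffices to solve for the Taylor coefficients, one at a time.

\subsection{Proof of Theorem~\ref{thm-1.2} (1)}
We suppress $g$ and $\BB$. If $\BB\phi=0$, then $\partial_te^{-t\Delta}\phi=-e^{-t\Delta}\Delta\phi$. Integrating in $t$ and comparing half-integer powers gives the recursion of \cite{BDG93}, which is also used in \cite{BGK11}:
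\begin{equation}\label{eqn-3.a}
\textstyle(\ell+\frac12)\beta_{2\ell}(\phi,\phi_2)=-\beta_{2\ell-2}(\Delta\phi,\phi_2)\,.
\end{equation}
Let $\psi:=\BB\phi_2$, and let $\phi=\psi(y)r^{2\ell-d}/(2\ell-d)!$ near $\partial M$. Only the term $-\partial_r^2$ of $\Delta$ lowers the order of vanishing by two. Hence $\BB\Delta^i\phi=0$ for $i<\ell-d$, and $\BB\Delta^{\ell-d}\phi=\pm\psi$. By (\ref{eqn-3.a}) and (F3), $\beta_{2\ell}(\phi,\phi_2)$ is a non-zero multiple of $\int_{\partial M}\psi^2\dvol_{m-1}>0$.

Now take $\Phi_1=\phi_1+\psi(y)\theta(r)$, where $\theta\sim\sum_{j\ge k}\gamma_jr^{2j-d}/(2j-d)!$. By (F1), $\beta_{2\ell}(\Phi_1,\phi_2)$ is an affine function of $\gamma_k,\dots,\gamma_\ell$. We have just seen that the coefficient of $\gamma_\ell$ is not zero. Solve $\beta_{2\ell}(\Phi_1,\phi_2)=C_\ell$ successively for $\gamma_k,\gamma_{k+1},\dots$ and apply Borel's lemma.\hfill\qed

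\begin{remark}\label{rem-3.1}\rm
Take $M=[0,1]$, $\BB=\BB^+$, and $\phi_2(x)=x$. By (F1), each endpoint contributes to $\beta_{2k}(\phi,\phi_2)$ a universal linear combination of $\phi^{(2k)}\phi_2$ and $\phi^{(2k-1)}\phi_2'$. The first coefficient is zero, because the Neumann heat content of $(\phi,1)$ is constant in $t$ for every $\phi$. Hence $|\beta_{2k}(\phi,\phi_2)|\le c\|\phi\|_{2k-1}$. A change which is small in $C^{2k-1}$ therefore cannot give $\beta_{2k}$ an arbitrary value.
\end{remark}

\subsection{The cylinder}

\begin{lemma}\label{lem-3.1}
Let $m\ge2$ and $\ell\ge1$. If $f=f(r)$ near $\partial M$ and $f(0)=0$, then
$$\beta_{2\ell}(1,1,e^{2f}g,\BB^-)=-\frac{(m-1)\vol_{m-1}(\partial M)}{4^\ell\,\Gamma(\ell+\frac32)}f^{(2\ell)}(0)+\mathcal{E}_\ell\,,$$
where $\mathcal{E}_\ell$ depends only on $g$ and on $f'(0),\dots,f^{(2\ell-1)}(0)$.
\end{lemma}

\begin{proof}
Choose the coordinates $y$ to be orthonormal at a given point of $\partial M$. At that point, $f^{(2\ell)}(0)$ enters the local formula only through
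$$\partial_r^{2\ell}(e^{2f}g_{ij})=2f^{(2\ell)}(0)\delta_{ij}+\dots\,,$$
which has full weight. So it enters linearly, with a coefficient $\kappa$ that depends only on $m$ and $\ell$.

To find $\kappa$, give $M=[0,2]\times\TT^{m-1}$ the metric $dr^2+e^{2w(r)/(m-1)}dy^2$, where $w(2-r)=w(r)$ and $w=r^{2\ell}/(2\ell)!$ near $0$. This metric is $e^{2f}(dx^2+dy^2)$, with $f=w/(m-1)$ and $x=r+O(r^{2\ell+1})$. The derivatives of $f$ of order less than $2\ell$ vanish on $\partial M$, so $\mathcal{E}_\ell=0$ and
$$\beta_{2\ell}=\kappa\vol_{m-1}(\partial M)/(m-1)\,.$$

For $\mu>0$, let $v(r):=\mu^2\int_0^\infty e^{-\mu^2t}(1-e^{-t\Delta}1)dt$. Then $0\le v\le1$ and
$$v''+w'v'=\mu^2v,\qquad v(0)=1,\qquad v'(1)=0\,.$$
Put $\Lambda:=-v'(0)$. Integrating $(e^wv')'=\mu^2e^wv$ gives $\Lambda\vol_{m-1}(\partial M)=\mu^2\int_Mv\dvol_m$. By Watson's lemma, as $\mu\to\infty$,
\begin{equation}\label{eqn-3.b}
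\Lambda\vol_{m-1}(\partial M)\sim-\sum_{j=0}^\infty\Gamma\left(\tfrac{j+3}2\right)\beta_j\,\mu^{1-j}\,.
\end{equation}
Next let $W(z):=v(z/\mu)$. Integrating $\{e^{-\mu r}(v'+\mu v)\}'=-e^{-\mu r}w'v'$ over $[0,1]$ gives
\begin{equation}\label{eqn-3.c}
\Lambda-\mu=-\int_0^\mu e^{-z}w'(z/\mu)W'(z)dz+O(\mu e^{-\mu})\,.
\end{equation}
On $[0,1]$ the function $e^wv'$ increases from $-\Lambda$ to $0$, so $W'=O(\Lambda/\mu)$ uniformly. By (\ref{eqn-3.c}), $\Lambda/\mu\to1$, and so $W'$ is bounded. We now have
$$W''+\mu^{-1}w'(z/\mu)W'=W,\qquad W(0)=1,\qquad W'(0)\to-1\,.$$
Continuous dependence on the data shows that $W'(z)\to-e^{-z}$. Since $w'(r)=O(r^{2\ell-1})$, dominated convergence in (\ref{eqn-3.c}) yields
$$\mu^{2\ell-1}(\Lambda-\mu)\to\int_0^\infty\frac{z^{2\ell-1}}{(2\ell-1)!}e^{-2z}dz=4^{-\ell}\,.$$
Comparison with (\ref{eqn-3.b}) gives $\kappa=-(m-1)4^{-\ell}/\Gamma(\ell+\frac32)$.
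\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-1.2} (2)]
Take $f\sim\sum_{\ell\ge k}\gamma_\ell r^{2\ell}/(2\ell)!$. By Lemma~\ref{lem-3.1}, the equations $\beta_{2\ell}=C_\ell$ can be solved successively for $\gamma_k,\gamma_{k+1},\dots$. Borel's lemma provides such an $f$ with $\|f\|_{2k-1}$ as small as we wish.
\end{proof}

\begin{remark}\rm
On the cylinder, the normal Ricci curvature $\rho_{mm}$ has $(2\ell-2)$-th normal derivative $-1$ at the boundary. This derivative therefore has coefficient $4^{-\ell}/\Gamma(\ell+\frac32)$ in $\beta_{2\ell}$. For $\ell=1$ we recover the value $1/(3\sqrt\pi)$ of \cite{BG94}. For $\ell\ge3$ this corrects the value $-(\ell-1)/\Gamma(\ell+\frac32)$ in \cite[Theorem 1.9]{BGK11}.
\end{remark}

\section{Growth in the real analytic setting}\label{sect-4}

\subsection{Proof of Theorem~\ref{thm-1.3}}
No novelty is claimed in this subsection. The argument for Assertion (1) is that of \cite{BGK11}. For Assertion (2) we replace the count of monomials in the Seeley calculus by Cauchy estimates in the transport equations. This method goes back to Hadamard \cite{H23}; Li, Li, and Tang \cite[Theorem 2.5]{LLT26} also derive the bound for $\Delta_g$ from these equations.

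Cover $M$ by finitely many analytic charts in which $\frac12\le(g_{ij})\le2$ and in which the derivatives of order $i$ of the data are at most $i!K^{i+1}$, for some $K\ge1$. A monomial of weight $n$ has at most $n+2$ factors, so it is bounded by a universal multiple of $K^{2n+2}$. Apply this to the integrands in (F1) and to $\phi_1\Delta_g^n\phi_2$, which has weight $2n$. Assertion (1) follows on integrating and absorbing $\vol_{m-1}(\partial M)/\vol_m(M)$ into $C$.

For Assertion (2), take geodesic coordinates $y$ centered at $x$. Let $\omega$ be the connection form defined by $D$, and set
$$u_0(y):=\det(g_{ij}(y))^{-1/4}\exp\left\{-\int_0^1\omega_i(sy)y^ids\right\},\qquad L:=u_0^{-1}Du_0\,.$$
The transport equations \cite[\S2.5]{BGV92} state that $a_{2j}(x,D)=U_j(0)$, where
$$U_0=1,\qquad U_j(y)=-\int_0^1s^{j-1}(LU_{j-1})(sy)ds\,.$$
By compactness, the coefficients of $L$ are holomorphic and bounded near a closed polydisk of radius $R$, with radius and bound independent of $x$. Fix $n$, and let $M_j$ be the supremum of $|U_j|$ on the polydisk of radius $R(1-j/n)$. As $L$ has order two, Cauchy's estimate gives $M_j\le Kn^2M_{j-1}/j$, with $K$ independent of $x$, $j$, and $n$. Consequently
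$$|a_{2n}(x,D)|\le K^nn^{2n}/n!\le(Ke^2)^nn!\,.\eqno\qed$$

\subsection{Proof of Theorem~\ref{thm-1.4}}
We use the choice of signs from \cite{BGK11}. If $F$ is real analytic and $|F|\le\frac12$, then $f:=\sum_{n\ge3}\varepsilon_nF^{2n}$ is real analytic for any $\varepsilon_n=\pm1$. If $F=\pm cr+O(r^2)$ is a function of a coordinate $r$, then $f^{(2n)}(0)$ equals $\varepsilon_nc^{2n}(2n)!$ plus a term determined by the earlier signs. So if a real quantity is $\kappa f^{(2n)}(0)$ plus a function of the lower derivatives, one of the two choices of $\varepsilon_n$ makes its modulus at least $|\kappa|c^{2n}(2n)!$.

For Assertion (2), take $F=\frac12\sin4x$ on $[0,2\pi]$ and $F=\frac12\sin(2-2|x|^2)$ on the ball. In each case $c=2$, and $F^2$ is the same function of $r$ near every boundary point. By Lemma~\ref{lem-3.1} we can arrange that
$$\frac{|\beta_{2\ell}(1,1,e^{2f}g,\BB^-)|}{\vol_{m-1}(\partial M)}\ge\frac{(2\ell)!}{\Gamma(\ell+\frac32)}\ge\frac{(2\ell)!}{(\ell+1)!}\ge\ell!\,.$$

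For Assertion (1), normalize $F$ so that $F(P)=0$ and $|F|\le\frac12$. Choose coordinates with $g(P)=g_e$ and $F=cx_1$, where $c>0$. As in Lemma~\ref{lem-3.1}, $f^{(2n)}(0)$ enters $a_{2n}(P,\Delta_{e^{2f}g})$ linearly, with a universal coefficient $\kappa$. We find $\kappa$ from the first order term in the proof of Lemma~\ref{lem-2.1}. By (\ref{eqn-2.c}), the kernel of $-t\int_0^1e^{-stA}V_1e^{-(1-s)tA}ds$ on the diagonal is, modulo $O(t^\infty)$,
$$(4\pi t)^{-m/2}\,t\langle b\rangle p(t)\cos x_1=(4\pi t)^{-m/2}\,\tfrac12T\left(1+\tfrac t2\right)p(t)\cos x_1\,.$$
For $n\ge1$, the coefficient of $\sigma$ in $a_{2n}(x,\Delta)$ is thus $-nTp_n\cos x_1$. The conformal exponent $\sigma\cos x_1$ has $T=2(m-1)$, so $|\kappa|=2(m-1)n\cdot n!/(2n+1)!$. We can therefore arrange that
$$|a_{2n}(P,\Delta_{e^{2f}g})|\ge\tfrac{2n}{2n+1}c^{2n}n!\ge(c^2/2)^nn!\,.\eqno\qed$$

\end{document}
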